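# Derived Springer fibres and a categorification of Lusztig's homomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every connected reductive group and every two-sided cell of its affine Weyl group, we construct coherent complexes on the square of a derived Springer fibre that lift the basis $t_w$ of the asymptotic Hecke algebra $J$ and multiply with Lusztig's structure constants. Pullback from the derived Steinberg variety is a monoidal functor that induces Lusztig's homomorphism $\phi$ exactly. We identify the kernel of the map from the Grothendieck ring of Dawydiak's category to $J$, and we construct a unital monoidal enlargement for which this kernel vanishes.

## 1. Introduction

### Notation

Let $G$ be a connected complex reductive group with maximal torus $T$ and extended affine Weyl group $W=W_{\rm fin}\ltimes X^*(T)$. Let $\mathbf H$ be the Hecke algebra of $W$ over $\mathbb Z[v^{\pm1}]$. Its standard basis $H_w$ satisfies $(H_s+v)(H_s-v^{-1})=0$. Its Kazhdan–Lusztig basis $C_w$ is normalized by $C_s=H_s+v$. Write $C_xC_y=\sum_z h_{x,y,z}C_z$. The $h_{x,y,z}\in\mathbb N[v^{\pm1}]$ are invariant under $v\mapsto v^{-1}$.

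Two-sided cells $\mathbf c$ correspond to orbits of nilpotent elements $e\in\mathfrak g$. The value $a$ of the $a$-function on $\mathbf c$ is the dimension of the Springer fibre $\mathcal B_e$ [L3]. For $z\in\mathbf c$ we have $v^ah_{x,y,z}\in\mathbb N[v]$, with constant term $\gamma_{x,y,z^{-1}}$.

The ring $J_{\mathbf c}$ has basis $(t_w)_{w\in\mathbf c}$ and product $t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z$. Its unit is $\sum_d t_d$, where $d$ runs over the distinguished involutions in $\mathbf c$. Put $J=\prod_{\mathbf c}J_{\mathbf c}$. Lusztig's homomorphism $\phi:\mathbf H\to J[v^{\pm1}]$ [L2] has components
$$\phi_{\mathbf c}(C_x)=\sum_{d}\sum_{z\in\mathbf c}h_{x,d,z}\,t_z .$$

Fibre products, tensor products and functors are derived, and $\mathrm{Coh}$ denotes the bounded derived category. Let $\mathbb G_m$ act on $\mathfrak g$ by $t^{-2}$, and let $\widetilde{\mathcal N}\to\mathcal N$ be the Springer resolution. Put
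$$\mathrm{St}=\widetilde{\mathcal N}\times_{\mathfrak g}\widetilde{\mathcal N},\qquad \mathcal H=\mathrm{Coh}^{G\times\mathbb G_m}(\mathrm{St}).$$
The category $\mathcal H$ is monoidal under convolution $\star$, with unit $\mathbf 1$, and $K_0(\mathcal H)=\mathbf H$.

Let $\langle1\rangle$ be the twist by the weight one character, and put $(1)=[1]\langle1\rangle$. On Grothendieck groups, $(1)$ acts by $v$ and $\langle1\rangle$ acts by $q:=-v$. For $p=\sum p_nv^n\in\mathbb N[v^{\pm1}]$ we write $p\cdot F=\bigoplus_n F(n)^{\oplus p_n}$. Objects $\mathcal C_w\in\mathcal H$ of class $C_w$ are described in §3.

### The categories

Choose a Jacobson–Morozov homomorphism $\mathrm{SL}_2\to G$ for $e$. Let $f$ be the opposite nilpotent, $\kappa$ the diagonal cocharacter, and $Z$ the centralizer of the image. The group $Q=Z\times\mathbb G_m$ embeds in $G\times\mathbb G_m$ by $(z,t)\mapsto(z\kappa(t),t)$. It fixes $e$ and preserves the Slodowy slice $S=e+\mathfrak g^f$. We have $\mathcal O(S)=\mathrm{Sym}\,U$, where $U=(\mathfrak g^f)^*$ has $\mathbb G_m$-weights $\ge2$. Put
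$$\widetilde S=\widetilde{\mathcal N}\times_{\mathfrak g}S,\qquad X=\widetilde{\mathcal N}\times_{\mathfrak g}\{e\},\qquad \lambda=\sum_p(-1)^p[\Lambda^pU]\in K_0(\mathrm{Rep}\,Q).$$
Here $\widetilde S$ is a smooth variety and $X$ is the derived Springer fibre. Let $i:X\to\widetilde S$ and $\iota:X\times X\to\mathrm{St}$ be the natural maps. We consider three full subcategories of $\mathrm{QCoh}^Q(X\times X)$.

* $\mathcal T_e$ is the triangulated subcategory generated by $(\mathrm{id}\times i)^*\mathrm{Coh}^Q(X\times\widetilde S)$.
* $\mathcal J_e$ consists of the coherent $F$ for which the first projection $\mathrm{SingSupp}(F)\to\mathrm{Sing}(X)$ is proper.
* $\widehat{\mathcal J}_e$ consists of the $F$ such that, for every $\mathbb G_m$-equivariant perfect complex $P$ and every $n$, the part of $\mathrm H^*(X\times X,F\otimes P)$ of weight $\le n$ is finite-dimensional.

### Previous results

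Dawydiak [D] introduced $\mathcal J_e$ for $e=0$, the case of the lowest cell. He showed that $\iota^*$ induces a map conjugate to $\phi_{\mathbf c}$ after passing to a quotient of $K_0(\mathcal J_0)$. He lifted the $t_w$ for $\mathrm{SL}_2$ and $\mathrm{SL}_3$. His obstruction in general was the lack of complexes dual to the Steinberg basis. Exceptional collections related to that basis have since been constructed in all types by Samokhin and van der Kallen [SvdK].

For general cells there are two kinds of results.

* Lusztig's truncated convolution category [L4] is a semisimple categorification of the based ring $J_{\mathbf c}$. It was studied by Bezrukavnikov and Ostrik [BO], and Bezrukavnikov and Losev [BL] described it using the noncommutative Springer resolution. It does not come with a monoidal functor from $\mathcal H$.
* Propp [P] and Bezrukavnikov, Karpov and Krylov [BKK] proved that $J_{\mathbf c}[v^{\pm1}]\cong K_0^Q(\mathcal B_e^{\mathbb G_m}\times\mathcal B_e^{\mathbb G_m})$ as rings. Propp also recovered $J$ and $\phi$ through categorical traces.

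To my knowledge, no earlier construction gives a monoidal functor out of $\mathcal H$ that induces $\phi$ on Grothendieck rings, together with objects of the target that multiply like the $t_w$. The following theorem gives both, for all groups and all cells.

### The result

**Theorem.** *Let $G$ be any connected reductive group and $e$ any nilpotent element, with cell $\mathbf c$.*

1. *The categories $\mathcal J_e\subset\widehat{\mathcal J}_e$ are triangulated and unital monoidal under convolution, and $\iota^*:\mathcal H\to\mathcal J_e$ is monoidal. There is a ring isomorphism*
$$\Phi:K_0(\widehat{\mathcal J}_e)\xrightarrow{\sim}J_{\mathbf c}((v))$$
*such that $\Phi[\iota^*F]=\phi_{\mathbf c}[F]$ for all $F\in\mathcal H$.*

2. *There are indecomposable objects $\mathsf t_w\in\mathcal T_e$, for $w\in\mathbf c$, with $\Phi[\mathsf t_w]=t_w$ and*
$$\mathsf t_x\star\mathsf t_y\cong\bigoplus_{z\in\mathbf c}\mathsf t_z^{\oplus\gamma_{x,y,z^{-1}}}\qquad(x,y\in\mathbf c),$$
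$$\iota^*\mathcal C_x\star\mathsf t_y\cong\bigoplus_{z\in\mathbf c}h_{x,y,z}\cdot\mathsf t_z\qquad(x\in W,\ y\in\mathbf c).$$

3. *The category $\mathcal T_e$ is a two-sided ideal of $\mathcal J_e$, and $\Phi$ induces $K_0(\mathcal T_e)\cong J_{\mathbf c}[v^{\pm1}]$. There is a ring decomposition*
$$K_0(\mathcal J_e)\cong J_{\mathbf c}[v^{\pm1}]\times\{\xi\in K_0(\mathcal J_e):\lambda\xi=0\},$$
*whose first projection is induced by $\Phi$.*

4. *The objects $F\in\widehat{\mathcal J}_e$ with $\Phi[F]\in J_{\mathbf c}[v^{\pm1}]$ form a unital monoidal triangulated category $\mathcal J_e^+\supset\mathcal J_e$ with $K_0(\mathcal J_e^+)\cong J_{\mathbf c}[v^{\pm1}]$. Taking the product over nilpotent orbits, the monoidal functor $\mathcal H\to\prod_e\mathcal J_e^+$ induces exactly $\phi:\mathbf H\to J[v^{\pm1}]$ on Grothendieck rings.*

5. *The category $\mathcal J_e$ acts on $\mathrm{Coh}^Q(X\times X)$, and on $\mathrm{Coh}^{Q'}(X)$ for every reductive subgroup $Q'\subset Q$. The action on $K_0(\mathrm{Coh}^{Q'}(X))$ factors through $\Phi$.*

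Summing the second formula of (2) over the distinguished involutions $y$ lifts the defining formula of $\phi$ to an isomorphism of complexes. Already for $e=0$, the theorem removes both the restriction on $G$ and the conjugation from the main theorem of [D].

The category $\mathcal J_e^+$ contains unbounded complexes and is not idempotent complete. Inside the bounded coherent category, the ring $J_{\mathbf c}[v^{\pm1}]$ is realized exactly by the ideal $\mathcal T_e$.

## 2. Results used

Until §8, $G$ is semisimple and simply connected. Fix $\overline{\mathbb Q}_\ell\cong\mathbb C$. Let $D^b_I(\mathrm{Fl})$ be the Iwahori-equivariant derived category of the affine flag variety of the dual group. Write $\delta$ for its unit, and $j_{w!}$, $j_{w*}$, $\mathrm{IC}_w$ for its standard, costandard and simple perverse sheaves. Let $\mathrm{For}:\mathcal H\to\mathrm{Coh}^G(\mathrm{St})$ be the forgetful functor.

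**(F1) The two realizations of $\mathbf H$** ([B, Theorem 1], [BR], [Ri, §6]; see also [BL, §5]). There is an exact monoidal equivalence $\tau:D^b_I(\mathrm{Fl})\to\mathrm{Coh}^G(\mathrm{St})$. The objects $\tau j_{w!}$ and $\tau j_{w*}$ are kernels of the affine braid group action, and they have lifts $\Delta_w,\nabla_w\in\mathcal H$. We normalize the Kazhdan–Lusztig–Ginzburg isomorphism $K_0(\mathcal H)\cong\mathbf H$ by
$$[\mathbf 1(1)]=v,\qquad[\Delta_w]=H_w,\qquad[\nabla_w]=H_{w^{-1}}^{-1}.$$
Line bundles on the diagonal give Bernstein's elements $\theta_\mu$. Hence, for $V\in\mathrm{Rep}\,G$, the class $[V\otimes\mathbf 1]$ is the central element $\sum_\mu\dim V_\mu\,\theta_\mu$. This element is bar-invariant [L1, §8].

**(F2) The tilting bundle** [BM]. There is a $G\times\mathbb G_m$-equivariant tilting generator $\mathcal E$ on $\widetilde{\mathcal N}$. The algebra $A=\mathrm{End}(\mathcal E)$, called the noncommutative Springer resolution, is finite over $\mathcal O(\mathfrak g)$. Put
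$$B=A\otimes_{\mathcal O(\mathfrak g)}\mathcal O(S),\qquad D=B\otimes_{\mathcal O(S)}\mathbb C .$$
By transversality, $B$ is an ordinary algebra. We represent $D$ by the Koszul dg algebra, with $D^{-p}=B\otimes\Lambda^pU$. It has finite-dimensional cohomology.

Base change and Morita theory (see [BFN]) give the following dictionary, compatibly with equivariance.

* Quasi-coherent complexes on $\widetilde S$ and on $X$ are dg modules over $B$ and $D$.
* On products of these spaces, $F\mapsto R\Gamma((\mathcal E\boxtimes\mathcal E^\vee)\otimes F)$ identifies complexes with dg bimodules. Complexes on $\mathrm{St}$ are $\mathcal O(\mathfrak g)$-linear dg $A$-bimodules.
* Convolution is the tensor product of bimodules. Pullback and pushforward along $i$ are extension and restriction of scalars.
* Perfect complexes correspond to perfect modules. Coherent complexes correspond to modules whose total cohomology is finitely generated.

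In particular, coherence on $X$ or $X\times X$ means finite-dimensional cohomology. Since $\widetilde S$ is smooth, finitely generated $B$-modules are perfect.

**(F3) Simple objects** ([B, Theorems 54, 55]; see also [BL] and [DK, §2]). The equivalence $\tau$ takes the $\mathrm{IC}_w$ to the simple perverse $A$-bimodules, compatibly with cells. Explicitly, let $O=G\cdot e$ and $w\in\mathbf c$. The bimodule of $\tau\mathrm{IC}_w$ has support $\overline O$. Away from $\overline O\setminus O$, it is a simple equivariant bimodule on $O$, placed in cohomological degree $\frac12\mathrm{codim}_{\mathcal N}O=a$. Taking its fibre at $e$ gives a bijection from $\mathbf c$ to the set of simple $Z_G(e)$-equivariant $\mathrm H^0(D)$-bimodules.

**(F4) Singular support** [AG, §§3–5]. Let $Y$ be the derived zero locus of functions $g_1,\dots,g_r$ on a smooth variety. The singular support of $F\in\mathrm{Coh}(Y)$ is a closed cone in $Y^{\rm cl}\times\mathbb A^r$. It is the support of $F$ for the cohomology operators $u_1,\dots,u_r:F\to F[2]$, which are the coordinates on $\mathbb A^r$. It lies in the zero section if and only if $F$ is perfect.

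Let $j$ be the inclusion of $Y$ into the derived zero locus of $g_{k+1},\dots,g_r$. Up to shift, $j^*j_*F$ is the iterated cone of $u_1,\dots,u_k$ on $F$. Its singular support is therefore $\mathrm{SingSupp}(F)\cap\{u_1=\dots=u_k=0\}$.

**(F5) Dense subcategories** [Th, Corollary 2.3]. Let $\mathcal A$ be a strictly full triangulated subcategory of an essentially small triangulated category $\mathcal A'$. If every object of $\mathcal A'$ is a summand of an object of $\mathcal A$, then $K_0(\mathcal A)\to K_0(\mathcal A')$ is injective.

## 3. Graded lifts of the Kazhdan–Lusztig basis

We need a graded form of the decomposition theorem. It is essentially known (compare [DK, §2]). We derive it from (F1) by the usual argument with standard and costandard filtrations.

**Proposition 1.** *There are lifts $\mathcal C_w\in\mathcal H$ of $\tau\mathrm{IC}_w$ such that $[\mathcal C_w]=C_w$ and $\mathcal C_x\star\mathcal C_y\cong\bigoplus_zh_{x,y,z}\cdot\mathcal C_z$.*

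*Proof.* We have
$$\mathrm{Hom}(\mathrm{For}F,\mathrm{For}F')=\bigoplus_n\mathrm{Hom}(F,F'\langle n\rangle).$$
So a morphism spanning a one-dimensional Hom space lifts to $\mathcal H$ after a twist. In particular, two lifts of an object with endomorphism ring $\mathbb C$ differ by a twist, and they are isomorphic if they have the same nonzero class. It follows that $\Delta_x\star\Delta_y\cong\Delta_{xy}$ and $\nabla_x\star\nabla_y\cong\nabla_{xy}$ when lengths add. Likewise, $\nabla_s$ is inverse to $\Delta_s$ for a simple reflection $s$, and $\Delta_\omega\cong\nabla_\omega$ when $\ell(\omega)=0$.

*Simple reflections.* The sequence $0\to\delta\to j_{s!}\to\mathrm{IC}_s\to0$ lifts to a triangle $\mathbf 1\langle k\rangle\to\Delta_s\to\mathcal C_s$, which defines $\mathcal C_s$. Since $j_{s!}\star\mathrm{IC}_s\cong\mathrm{IC}_s[-1]$, we have $\Delta_s\star\mathcal C_s\cong\mathcal C_s[-1]\langle m\rangle$ for some $m$. Therefore $(H_s+q^m)(H_s-q^k)=0$. Comparison with $(H_s+q^{-1})(H_s-q)=0$ gives $k=1$ and $m=-1$. Thus $[\mathcal C_s]=C_s$, and we have the following triangles and isomorphisms:
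$$\begin{aligned}&\Delta_s\to\mathcal C_s\to\mathbf 1(1),&&\Delta_s\star\mathcal C_s\cong\mathcal C_s(-1),\\&\mathbf 1(-1)\to\mathcal C_s\to\nabla_s,\qquad&&\nabla_s\star\mathcal C_s\cong\mathcal C_s(1).\end{aligned}\tag{3.1}$$
The second line follows from the first by convolving with $\nabla_s$.

*Purity.* Call a pair $(F,F')$ pure if $\mathrm{Hom}(F,F'[m]\langle n\rangle)=0$ for $m\ne n$. In each variable, purity is preserved by extensions, summands and the shifts $(n)$.

On the constructible side, the composite $\mathbf 1(-1)\to\mathcal C_s\to\mathbf 1(1)$ is a nonzero multiple of the equivariant Euler class of the base point of $\mathbb P^1$. This class is the root attached to $s$. The roots generate the algebra $\mathrm{Ext}^*(\delta,\delta)=\mathrm H^*_I(\mathrm{pt})$, so $(\mathbf 1,\mathbf 1)$ is pure.

The space $\mathrm{Ext}^*(j_{x!},j_{y*})$ vanishes if $x\neq y$. If $x=y$, it is generated over $\mathrm H^*_I(\mathrm{pt})$ by any map that is an isomorphism on the open cell. Convolving the maps $\Delta_s\to\mathcal C_s\to\nabla_s$ along a reduced expression gives such a map $\Delta_x\to\nabla_x$ in $\mathcal H$. Hence every pair $(\Delta_x,\nabla_y)$ is pure.

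*Conclusion.* Let $\mathcal P\subset\mathcal H$ be generated by the $\mathcal C_s$ and the $\Delta_\omega$ with $\ell(\omega)=0$, under convolution, sums, summands and shifts $(n)$. By (3.1), the class of iterated extensions of objects $\Delta_x(n)$ is stable under $-\star\mathcal C_s$. Indeed, use the triangle if $xs>x$, and the isomorphism if $xs<x$. This class is also stable under $-\star\Delta_\omega$. The same holds for the $\nabla_x(n)$. So all pairs in $\mathcal P$ are pure, and $\mathrm{For}$ is fully faithful on $\mathcal P$.

Since $\mathcal H$ is idempotent complete, the decomposition theorem identifies $\mathcal P$ with the monoidal category of semisimple complexes in $D^b_I(\mathrm{Fl})$. The shift $(1)$ corresponds to $[1]$. This gives the objects $\mathcal C_w$ and their products. The resulting algebra map $\mathbf H\to K_0(\mathcal H)=\mathbf H$, $C_w\mapsto[\mathcal C_w]$, fixes $v$, the $C_s$ and the $H_\omega$. It is therefore the identity. ∎

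## 4. Restriction to the slice

Let $R$ be the quotient of $\mathrm H^0(D)$ by its radical, and let $\mathfrak m=\ker(B\to R)$. Some power of $\mathfrak m$ lies in $UB$, so the lowest $\mathbb G_m$-weight of $\mathfrak m^n$ tends to infinity with $n$.

Since $R$ is semisimple and $Q$ is reductive, the equivariant Wedderburn–Malcev theorem gives a $Q$-equivariant algebra section $R\to B/\mathfrak m^n$. For large $n$, the map $B\to B/\mathfrak m^n$ is bijective in all weights occurring in $R$ or $R\otimes R$, so the section lifts to $B$. We fix such a section. Thus $R\subset B\subset D$. All bimodules below are $Q$-equivariant unless stated otherwise.

Let $\mathcal M$ be the category of finite-dimensional $R$-bimodules. It is semisimple, and monoidal under $\otimes_R$. Let $\rho$ be the monoidal functor from $\mathcal H$ to complexes of $B$-bimodules given by restriction to $S$.

Part (a) of the next proposition is a graded form of the description of $J_{\mathbf c}$ in [BL].

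**Proposition 2.** *For $w\in\mathbf c$ we have $\rho(\mathcal C_w)\cong L_w(-a)$ with $L_w\in\mathcal M$ simple. Every simple object of $\mathcal M$ is $L_w\langle n\rangle$ for a unique pair $(w,n)$. Moreover:*

(a) *$L_x\otimes_RL_y\cong\bigoplus_zL_z^{\oplus\gamma_{x,y,z^{-1}}}$. Hence $[L_w\langle n\rangle]\mapsto q^nt_w$ is a ring isomorphism $K_0(\mathcal M)\cong J_{\mathbf c}[v^{\pm1}]$, and $R\cong\bigoplus_dL_d$.*

(b) *For $x\in W$ and $y\in\mathbf c$, we have $\rho(\mathcal C_x)\otimes_BL_y\cong\bigoplus_{z\in\mathbf c}h_{x,y,z}\cdot L_z$.*

(c) *For $F\in\mathcal H$, the complex $\rho(F)\otimes_BR$ has finite-dimensional cohomology. Its Euler characteristic in $K_0(\mathcal M)$ is $\phi_{\mathbf c}[F]$.*

(d) *$\mathrm{Tor}^B_n(R,R)$ is a sum of objects $L_z\langle n\rangle$, and it vanishes for $n>2a$.*

*Proof.* The radical of $\mathrm H^0(D)$ kills the simple bimodules in (F3). The unipotent radical of $Z_G(e)$ acts on $R$ by conjugation through a unique algebraic homomorphism $\sigma$ to $R^\times$. On a $Z_G(e)$-equivariant $R$-bimodule, $m\mapsto\sigma(g)^{-1}(gm)\sigma(g)$ is an action of this unipotent group by bimodule automorphisms. Its invariants form a nonzero equivariant subbimodule, so the action is trivial on simple objects. Thus simple $Z_G(e)$-equivariant $R$-bimodules are the same as simple $Z$-equivariant ones.

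The slice $S$ meets $\overline O$ only at $e$, and does so transversally. So (F3) gives $\rho(\mathcal C_w)\cong L_w(-a)$, where the $L_w$ are graded lifts of the distinct simple $Z$-equivariant $R$-bimodules. Any simple object of $\mathcal M$ receives a nonzero ungraded map from some $L_w$. A nonzero homogeneous component of that map is an isomorphism from some $L_w\langle n\rangle$. Finite dimensionality makes $n$ unique.

Let $y\in\mathbf c$. Every summand $\mathcal C_z(n)$ of $\mathcal C_x\star\mathcal C_y$ is supported over $\overline O$. By (F3), either $z\in\mathbf c$, or this summand is supported over $\overline O\setminus O$ and is killed by $\rho$. Applying $\rho$ to Proposition 1 gives (b).

When $x\in\mathbf c$, statement (b) reads
$$L_x\otimes_BL_y\cong\bigoplus_{z\in\mathbf c}(v^ah_{x,y,z})\cdot L_z .$$
Taking $\mathrm H^0$ gives (a). Summing over distinguished involutions $x$ and $y$ gives (d).

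Finally, $\rho(F)$ is perfect as a right $B$-module, which gives the finiteness in (c). Both sides of the equality in (c) are $\mathbb Z[v^{\pm1}]$-linear in $[F]$. For $F=\mathcal C_x$, the equality is (b) summed over the distinguished involutions $y$. ∎

Say that $L_w\langle n\rangle$ has **level** $n$. Every $R$-bimodule $M$, of any dimension, decomposes canonically by level as $M=\bigoplus_nM_n$. Morphisms preserve levels. Levels add under $\otimes_R$ by Proposition 2(a). Consequently $B$ and $D$ are graded by level, and every dg bimodule over them is graded compatibly.

**Lemma 3.**

(a) *For every representation $E$ of $Z$, the bimodule $E\otimes R$ has level $0$.*

(b) *The $\mathbb G_m$-weights of the $L_w$ are bounded independently of $w$.*

(c) *The algebras $B$ and $D$ lie in levels $\ge0$, are finite-dimensional in each level, and satisfy $B_0=D_0=R$. The term $D^{-p}$ lies in levels $\ge2p$.*

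*Proof.* (a) Suppose $L_w\langle k\rangle$ occurs in $E\otimes R$. Forgetting $Z$, it is a sum of simple factors of the algebra $R$, with their given gradings. The weights of each factor are symmetric about $0$, by the trace form. So $k$ is determined by $w$, independently of $E$.

We may assume that $E$ is irreducible. Choose $V\in\mathrm{Rep}\,G$ whose restriction to $Z$ contains $E$. Write $V|_Q=\bigoplus_nE_n\langle n\rangle$ with $E_n\in\mathrm{Rep}\,Z$. Since $\mathrm{SL}_2$ commutes with $Z$, we have $E_n\cong E_{-n}$. The coefficient of $t_w$ in $[V\otimes R]$ is therefore $q^kp(q)$, where $p\neq0$ and $p(q)=p(q^{-1})$.

By Proposition 2(c), $[V\otimes R]=\phi_{\mathbf c}[V\otimes\mathbf 1]$. The element $[V\otimes\mathbf 1]$ and all the $h_{x,d,z}$ are bar-invariant. So this coefficient is invariant under $q\mapsto q^{-1}$, which forces $k=0$.

(b) Suppose $L_x$ and $L_y$ have a common constituent as non-equivariant bimodules. Decompose the nonzero $Q$-module of bimodule maps $L_x\to L_y$ as $\bigoplus_nE_n\langle n\rangle$. If $E_n\ne0$, the evaluation map $E_n\langle n\rangle\otimes L_x\to L_y$ is surjective. Its source has level $n$ by (a), so $n=0$. Hence every weight of $L_y$ is a weight of $L_x$. There are only finitely many simple non-equivariant $R$-bimodules, and (b) follows.

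(c) By Proposition 2(d), $\mathfrak m/\mathfrak m^2=\mathrm{Tor}_1^B(R,R)$ has level $1$. Hence $\mathfrak m^n/\mathfrak m^{n+1}$ is finite-dimensional of level $n$. The $\mathfrak m$-adic filtration is finite in each weight, so $B\cong\bigoplus_n\mathfrak m^n/\mathfrak m^{n+1}$ as an $R$-bimodule. The claims for $D$ follow from (a), since $U$ has weights $\ge2$. ∎

We write $D_+=\bigoplus_{n>0}D_n$. We regard objects of $\mathcal M$ as bimodules over $B$ or $D$ through the projections onto $R$.

## 5. The completed category

The twists of $\mathcal E\boxtimes\mathcal E^\vee$ generate the $\mathbb G_m$-equivariant perfect complexes on $X\times X$ under cones, shifts and summands. By Lemma 3(b), a dg $D$-bimodule $M$ therefore lies in $\widehat{\mathcal J}_e$ if and only if $\mathrm H^*(M_{\le n})$ is finite-dimensional for every $n$. This category is triangulated and essentially small, and it contains all coherent complexes. For $M\in\widehat{\mathcal J}_e$ put
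$$\chi(M)=\sum_{n,p}(-1)^p[\mathrm H^p(M_n)]\in J_{\mathbf c}((v)).$$
We may replace $M$ by the quasi-isomorphic subbimodule $M_{\ge n_0}$, where $n_0$ is the lowest level of its cohomology.

By Lemma 3(c), $\chi(D)\in1+vJ_{\mathbf c}[v]$. It is therefore invertible, and we define
$$\Phi[M]=\chi(M)\,\chi(D)^{-1}.$$

**Proposition 4.** *The category $\widehat{\mathcal J}_e$ is closed under convolution, and $\Phi:K_0(\widehat{\mathcal J}_e)\to J_{\mathbf c}((v))$ is an isomorphism of unital rings. Moreover,*
$$\Phi[M]=\chi(M\otimes_DR).\tag{5.1}$$

*Proof.* Compute $M\otimes_DN$ by the bar complex
$$\bigoplus_{k\ge0}M\otimes_R(D_+[1])^{\otimes_Rk}\otimes_RN .$$
Only finitely many $k$ contribute in levels $\le n$. Filtering by $k$ shows that $M\otimes_DN\in\widehat{\mathcal J}_e$ and that
$$\chi(M\otimes_DN)=\sum_k\chi(M)\bigl(1-\chi(D)\bigr)^k\chi(N)=\chi(M)\chi(D)^{-1}\chi(N).$$
Thus $\Phi$ is multiplicative, and $\Phi[D]=1$. Taking $N=R$ gives (5.1).

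It remains to show that $\chi$ is bijective on $K_0$. It is surjective: take direct sums of shifts of simple objects of $\mathcal M$, finitely many in each level.

For injectivity we use an Eilenberg swindle. Every class in $K_0$ is the class of an object $M=M_{\ge n_0}$. The bimodule $N=\bigoplus_{n>n_0}M_{\ge n}$ lies in $\widehat{\mathcal J}_e$. The inclusions $M_{\ge n+1}\subset M_{\ge n}$ give an exact sequence
$$0\to N\to M\oplus N\to\mathrm{gr}\,M\to0 .$$
So $[M]=[\mathrm{gr}\,M]$. The ideal $D_+$ acts by zero on both sides of $\mathrm{gr}\,M$, which is therefore a direct sum of shifts of simple objects of $\mathcal M$.

Suppose $\chi(M)=0$. Then these summands can be grouped in pairs $L[p]\oplus L[p+2k+1]$ with $k\ge0$, finitely many in each level. To such a pair attach the objects
$$\bigoplus_{0\le r\le k}L[p+2r]\qquad\text{and}\qquad\bigoplus_{0\le r<k}L[p+2r+1].$$
Let $P,P'\in\widehat{\mathcal J}_e$ be their respective sums over all pairs. Then
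$$\mathrm{gr}\,M\oplus P'\oplus P'[1]\cong P\oplus P[1],$$
so $[M]=0$. ∎

The bar complex also shows that $M$ and $M\otimes_DR$ have the same cohomology in level $n_0$. In particular, $M\otimes_DR=0$ implies $M=0$.

## 6. The singular support condition

Say that an object is *built from* a family if it lies in the triangulated subcategory generated by that family. No summands are taken. In this section and the next, $L$ ranges over $\mathcal M$.

**Lemma 5.**

(a) *A dg $D$-$R$-bimodule with finite-dimensional cohomology is built from the $L$.*

(b) *Let $M$ be a dg $R$-$D$-bimodule such that $M$ and $M\otimes_DR$ have finite-dimensional cohomology. Then $M$ is built from the $L\otimes_RD$.*

(c) *The $B$-bimodule $B$ is built from the $B\otimes_RL\otimes_RB$.*

(d) *A dg $D$-$B$-bimodule whose total cohomology is finitely generated over $B$ is built from the $L\otimes_RB$.*

*Proof.* (a) Filter by cohomological degree, and then by powers of the radical of $\mathrm H^0(D)$.

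(b) Suppose $M\neq0$, and let $n$ be the lowest level of its cohomology. The complex $M_n$ is quasi-isomorphic to a finite sum of shifts of objects of $\mathcal M$. After applying $-\otimes_DR$, the map $M_n\otimes_RD\to M$ becomes the inclusion of the level $n$ summand, which is nonzero. Passing to the cone therefore decreases $\dim\mathrm H^*(M\otimes_DR)$. Conclude by induction.

(c) The algebra $B$ is nonnegatively graded, with $B_0=R$ semisimple. Its minimal graded bimodule resolution has terms $B\otimes_R\mathrm{Tor}_n^B(R,R)\otimes_RB$. The resolution can be chosen equivariantly because $Q$ is reductive. It is finite by Proposition 2(d).

(d) Filtering as in (a) reduces to an $R$-$B$-bimodule that is finitely generated over $B$. Since $B$ is noetherian, its minimal resolution has terms $L\otimes_RB$. The resolution is finite by (c). ∎

The bimodule $D\otimes_BD$ has two sets of Koszul generators with the same differentials. Their differences are closed, and they identify $D\otimes_BD$ with $\bigoplus_p\Lambda^pU[p]\otimes D$ as a right dg $D$-module. The powers of the ideal that they generate form a finite filtration by dg bimodules. Thus:
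$$\begin{gathered}D\otimes_BD\text{ has a bimodule filtration with quotients }\Lambda^pU\otimes D[p],\\\text{and this filtration splits as a filtration of right modules.}\end{gathered}\tag{6.1}$$

The next proposition says that $\mathcal J_e$ consists of the coherent kernels that are perfect as right modules. Compare the description of functors between coherent categories in [BNP].

**Proposition 6.** *Let $M\in\mathrm{Coh}^Q(X\times X)$. Then $M\in\mathcal J_e$ if and only if $M\otimes_DR$ has finite-dimensional cohomology. In that case $M$ is perfect as a right $D$-module, and $D\otimes_BM$ is built from the bimodules $D\otimes_RL\otimes_RD$.*

*Proof.* The scheme $X\times X$ is the derived fibre of $\widetilde S\times\widetilde S\to S\times S$ over $(e,e)$. So $\Sigma=\mathrm{SingSupp}(M)$ is a closed cone in $\mathcal B_e\times\mathcal B_e\times U\times U$. Let $\Sigma'\subset\Sigma$ be the locus where the first $U$-coordinate vanishes.

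If $\Sigma\to\mathrm{Sing}(X)$ is proper, then $\Sigma'$ is a complete cone, so it lies in the zero section. Conversely, suppose $\Sigma'$ lies in the zero section. By the graded Nakayama lemma, $\Sigma$ is finite over $\mathcal B_e\times\mathcal B_e\times U$. Since $\mathcal B_e$ is projective, $\Sigma\to\mathrm{Sing}(X)$ is proper.

Apply (F4) to $j=i\times\mathrm{id}$. It shows that $\Sigma'$ is the singular support of $j^*j_*M=D\otimes_BM$. Hence $M\in\mathcal J_e$ if and only if $D\otimes_BM$ is a perfect bimodule.

If $D\otimes_BM$ is perfect, then $D\otimes_BM\otimes_DR$ has finite-dimensional cohomology. By (6.1), this complex of vector spaces contains $M\otimes_DR$ as a summand. So $M\otimes_DR$ has finite-dimensional cohomology.

Conversely, suppose $M\otimes_DR$ has finite-dimensional cohomology. By Lemma 5(b), $M$ is perfect on the right. By Lemma 5(c), $D\otimes_BM$ is built from the $D\otimes_RL\otimes_RM$. By Lemma 5(b) again, it is built from the $D\otimes_RL\otimes_RD$. These bimodules are perfect. ∎

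## 7. Proof of the theorem

**Part (1).** By Proposition 6, $\mathcal J_e$ is triangulated and contains the unit $D$. For $M\in\mathcal J_e$, the functor $M\otimes_D-$ preserves finite dimensionality of cohomology, because $M$ is perfect on the right. Applying this to $N$ and to $N\otimes_DR$ shows that $M\star N\in\mathcal J_e$ whenever $N\in\mathcal J_e$.

The functor $\iota^*$ is base change along $\{e\}\to\mathfrak g$, so it is monoidal. It preserves coherence because $\{e\}\to\mathfrak g$ has finite Tor-dimension. As a $B$-$D$-bimodule,
$$\iota^*F=\rho(F)\otimes_{\mathcal O(S)}\mathbb C=\rho(F)\otimes_BD .\tag{7.1}$$
Hence $\iota^*F\otimes_DR=\rho(F)\otimes_BR$. Propositions 2(c) and 6 give $\iota^*F\in\mathcal J_e$, and (5.1) gives $\Phi[\iota^*F]=\phi_{\mathbf c}[F]$. The remaining assertions are Proposition 4.

**Part (2).** Define
$$\mathsf t(L)=L\otimes_RD,\qquad\mathsf t_w=\mathsf t(L_w).$$
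Here $D$ acts on the left through $R$, and on the right by multiplication. The functor $(\mathrm{id}\times i)^*$ is $-\otimes_BD$. By Lemma 5(d), $\mathcal T_e$ therefore consists exactly of the objects built from the $\mathsf t(L)$.

We have $\mathsf t(L)\otimes_DR=L$. So $\mathcal T_e\subset\mathcal J_e$ and $\Phi[\mathsf t_w]=t_w$. The object $\mathsf t_w$ is indecomposable, since $L_w$ is simple and $-\otimes_DR$ kills no nonzero object. Next,
$$\mathsf t(L)\star\mathsf t(L')=L\otimes_RD\otimes_DL'\otimes_RD=\mathsf t(L\otimes_RL').$$
Together with Proposition 2(a), this proves the first formula.

For the second formula, write $\iota^*\mathcal C_x\star\mathsf t_y=N\otimes_RD$, where $N$ is the $D$-$R$-bimodule $\iota^*\mathcal C_x\otimes_DL_y$. By (7.1) and Proposition 2(b), $N$ has the same cohomology as $\bigoplus_zh_{x,y,z}\cdot L_z$. So $N$ is an iterated extension of the summands $L_z(n)$ of this sum. All these extensions split provided that
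$$\mathrm{Hom}_{D\text{-}R}\bigl(L_z,\,L_{z'}\langle m\rangle[m+1]\bigr)=0\qquad\text{for all }z,z',m.\tag{7.2}$$

Compute this group with the bar resolution. It is a subquotient of the space of $R$-bimodule maps to $L_{z'}\langle m\rangle$ from the degree $-(m+1)$ part of
$$\bigoplus_k(D_+[1])^{\otimes_Rk}\otimes_RL_z .$$
By Lemma 3(c), the degree $-(p+1)$ part of $D_+[1]$ lies in levels at least $\max(1,2p)\ge p+1$. So the source of these maps lies in levels $\ge m+1$, while the target has level $m$. This proves (7.2). Hence $N\cong\bigoplus_zh_{x,y,z}\cdot L_z$ as a $D$-$R$-bimodule, and the second formula follows.

**Part (3).** Let $M\in\mathcal J_e$. The object $M\star\mathsf t(L)=(M\otimes_DL)\otimes_RD$ lies in $\mathcal T_e$ by Lemma 5(a). The object $\mathsf t(L)\star M=L\otimes_RM$ lies in $\mathcal T_e$ by Lemma 5(b). So $\mathcal T_e$ is a two-sided ideal.

The classes $[\mathsf t_w\langle n\rangle]$ span $K_0(\mathcal T_e)$, and $\Phi$ sends them to the basis $q^nt_w$. Hence $K_0(\mathcal T_e)\cong J_{\mathbf c}[v^{\pm1}]$.

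By (5.1) and Proposition 6, $\Phi$ induces a ring homomorphism $\Phi':K_0(\mathcal J_e)\to J_{\mathbf c}[v^{\pm1}]$. Thus $K_0(\mathcal T_e)$ embeds in $K_0(\mathcal J_e)$ as a two-sided ideal complementary to $\ker\Phi'$. This gives a product decomposition of rings, and it remains to identify $\ker\Phi'$.

For $M\in\mathcal J_e$, (6.1) gives $\lambda[M]=[D\otimes_BM]$. By Proposition 6, $D\otimes_BM$ is built from objects $(D\otimes_RL)\otimes_RD$. These lie in $\mathcal T_e$ by Lemma 5(a). Therefore
$$\lambda K_0(\mathcal J_e)\subset K_0(\mathcal T_e).$$
Since $\Phi'$ is injective on $K_0(\mathcal T_e)$, we have $\lambda\xi=0$ if and only if $\Phi'(\lambda\xi)=0$. Now
$$\Phi'(\lambda\xi)=\Bigl(\sum_p(-1)^p[\Lambda^pU\otimes R]\Bigr)\Phi'(\xi).$$
By Lemma 3(a), the first factor lies in $1+v^2J_{\mathbf c}[v]$, so it is invertible in $J_{\mathbf c}((v))$. Hence $\lambda\xi=0$ if and only if $\Phi'(\xi)=0$.

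**Part (4).** Since $\Phi$ is a ring homomorphism, $\mathcal J_e^+$ is triangulated and closed under convolution. It contains $\mathcal J_e$ by part (3). Every $M\in\widehat{\mathcal J}_e$ is a summand of $M\oplus M[1]\in\mathcal J_e^+$. By (F5), $K_0(\mathcal J_e^+)$ embeds in $K_0(\widehat{\mathcal J}_e)\cong J_{\mathbf c}((v))$. Its image is $J_{\mathbf c}[v^{\pm1}]$, because $\mathcal J_e^+$ contains the $\mathsf t_w\langle n\rangle$. The assertion about $\phi$ follows from part (1).

**Part (5).** We saw that $M\otimes_D-$ preserves finite dimensionality of cohomology for $M\in\mathcal J_e$. This gives both actions. As in Lemma 5(a), the group $K_0(\mathrm{Coh}^{Q'}(X))$ is spanned by $Q'$-equivariant $R$-modules $N$. For these,
$$M\otimes_DN=(M\otimes_DR)\otimes_RN .$$
By Lemma 5(a), the class of this object depends on $M$ only through $\chi(M\otimes_DR)=\Phi[M]$.

This proves the theorem for simply connected semisimple $G$.

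## 8. General reductive groups

Write $G=\widetilde G/\Gamma$, where $\widetilde G=G_{\rm sc}\times T'$, the group $T'$ is a torus, and $\Gamma$ is finite and central.

The extended affine Weyl group of $\widetilde G$ is $W(G_{\rm sc})\times X^*(T')$. Put $\mathcal C_{(w,\mu)}=\mu\otimes\mathcal C_w$. Proposition 1, the description (F3), and the bar-invariance in (F1) pass to $\widetilde G$ by tensoring with characters of $T'$. Sections 4–7 use semisimplicity only through these statements. So the theorem holds for $\widetilde G$.

The group $\Gamma$ acts trivially on all our schemes. Each category for $\widetilde G$ is therefore a direct sum of blocks indexed by the characters of $\Gamma$. The corresponding category for $G$ is the block of the trivial character. Convolution multiplies characters, while pullback and pushforward preserve them.

In the resulting grading of the Hecke algebra, each $H_s$ has trivial character, and $\theta_\mu$ has trivial character exactly when $\mu|_\Gamma$ is trivial. So $\mathcal C_w$ lies in the trivial block exactly when $w\in W(G)$. The same then holds for its restriction $L_w$.

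The map $\chi$ counts composition factors, so it respects the grading, and hence so does $\Phi$. Since $\mathsf t_w$ is indecomposable and $\Phi[\mathsf t_w]=t_w$, it lies in the same block as $L_w$. The cells of $W(G)$ are the intersections of $W(G)$ with the cells of $W(\widetilde G)$, and they have the same distinguished involutions. Restricting every assertion to the trivial block proves the theorem for $G$. ∎

## 9. The lowest cell

Let $e=0$ and let $G$ be simply connected. Then $R=\prod_k\mathrm{End}(N_k)$, and each $N_k$ can be made $G\times\mathbb G_m$-equivariant. The simple module $N_k$ corresponds to a complex $\mathcal L_k$ on $X$, a simple exotic sheaf in the sense of [BM]. The projective right module $N_k^*\otimes_RB$ corresponds to an indecomposable vector bundle $\mathcal E_k$ on $\widetilde{\mathcal N}$. The two families are dual:
$$R\Gamma(X,\mathcal E_k\otimes\mathcal L_l)=N_k^*\otimes_RN_l=\begin{cases}\mathbb C&k=l,\\0&k\ne l.\end{cases}$$
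Up to a grading twist, each $L_w$ has the form $N_l\otimes V\otimes N_k^*$, with $V$ an irreducible representation of $G$. Up to the same twist,
$$\mathsf t_w\cong V\otimes\bigl(\mathcal L_l\boxtimes\mathcal E_k|_X\bigr).$$
This has the same shape as the objects constructed in [D] for $\mathrm{SL}_2$ and $\mathrm{SL}_3$. The simple exotic sheaves replace the Steinberg line bundles, and the summands of the tilting bundle supply the dual basis. We do not construct duals of the Steinberg line bundles themselves. The change of basis is what yields $\phi_{\mathbf c}$ itself rather than a conjugate.
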